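# Speed-Robust Scheduling with Job Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** In speed-robust scheduling, jobs are packed into $m$ unsplittable bags before the speeds of the $m$ machines are revealed. Constant approximations are known for makespan and, very recently, for total completion time. Both objectives treat all jobs as equally important. This paper studies the problem with job weights.

Our main result is a deterministic polynomial-time algorithm that is $20$-robust for total weighted completion time with arbitrary processing times, weights, and speeds. To our knowledge, this is the first bound for this problem that does not grow with $m$. The same bags are $20$-robust for every weighted $\ell_q$ norm of the completion times, and $30$-robust with release dates. We also determine, asymptotically, the value of randomization for makespan with infinitesimal jobs. No randomized algorithm is better than $\frac{e}{e-1}-O(1/m)$, which matches the deterministic upper bound.

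## 1 Introduction

Work often has to be grouped before anyone knows which resources will process it. Computational tasks are bundled before they are submitted to a shared cluster, and items are boxed before the vehicles that will carry them are known. A good grouping must perform well on whatever resources become available.

Stein and Zhong [12] modeled this situation as a two-stage problem with an unknown number of identical machines. Eberle et al. [4] extended the model to unknown speeds and named it *speed-robust scheduling*. In the *partitioning stage*, the jobs are divided into $m$ bags. In the *scheduling stage*, the $m$ speeds are revealed and each bag is placed, whole, on one machine. An algorithm is $\rho$-robust if its cost is always within a factor $\rho$ of the best schedule of the individual jobs. Other work on uncertain machines considers a random number of machines [2,5] or one machine whose speed fluctuates [6].

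Most results for this model concern makespan. There is a $(2-1/m)$-robust algorithm for arbitrary jobs [4] and a $1.6$-robust algorithm for equal-size jobs [9]. For infinitesimal jobs, the optimal deterministic robustness tends to $e/(e-1)$ [4]. The same paper shows that randomization helps when $m=2$ and leaves open how much it helps in general.

Stein and Zhong also asked about total completion time. Buchem, Megow, and Weber [3] recently gave a $25/16$-robust algorithm and a lower bound of $1.2669$ for this objective. Their algorithm deals the jobs to the bags in order of size, and its analysis uses the fact that a job is described by a single number.

In this paper, each job also has a weight, and the goal is to minimize the total weighted completion time $\sum_j w_jC_j$. The question we study is:

> *Can weighted jobs be packed into $m$ bags that are within a constant factor of optimal for all machine speeds?*

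Putting all jobs in one bag is $m$-robust, and we are not aware of a better bound for general speeds. Balancing the bags, which suffices for makespan [4], can lose a factor $\Omega(\sqrt m)$, as we show in Section 3. The difficulty is that some jobs need the few fastest machines, while others need the combined capacity of the slow ones. Which jobs are of which kind depends on the unknown speeds.

**Our results.** We answer the question positively for all *priority objectives*. Informally, these are the objectives under which the jobs can be ranked so that a higher-ranked job should get the earlier of two completion times.

**Theorem (Theorem 2 restated).** *There is a deterministic polynomial-time $20$-robust algorithm for total weighted completion time with general processing times, weights, and speeds. More generally, for every priority objective, its bags admit a schedule that is at least as good as the optimum when the machines are $20$ times faster.*

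The guarantee holds even if the optimum may preempt and migrate jobs. We do not determine the best constant. The strongest lower bound we know for weighted completion time is the $1.2669$ inherited from [3]. We also prove the following results (see Table 1).

- With release dates, the same bags are $30$-robust (Theorem 3).
- Some restriction on the objective is necessary. For arbitrary costs $\sum_j f_j(C_j)$, no speed-up below $m$ gives a bounded ratio (Theorem 1).
- Every randomized algorithm for makespan has robustness at least $1/(1-e^{-m/(m-1)})$, even for infinitesimal or equal-size jobs (Theorem 4). For infinitesimal jobs, randomization is therefore worth at most one extra bag (Corollary 1).

| Objective | Previous bound | This paper |
|---|---|---|
| $\sum w_jC_j$, weighted $\ell_q$ norms | $\le m$ (one bag) | $\le 20$ (Theorem 2) |
| The same, with release dates | – | $\le 30$ (Theorem 3) |
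| Any priority objective | speed-up $m$ suffices | speed-up $20$ suffices (Theorem 2) |
| Arbitrary $\sum f_j(C_j)$ | speed-up $m$ suffices | speed-up $m$ is needed (Theorem 1) |
| Makespan, randomized, $m\to\infty$ | $\ge 1.207$ [4] | $\ge e/(e-1)\approx1.582$ (Theorem 4) |

*Table 1. Guarantees with $m$ bags and general speeds.*

**Technical overview.** The partitioning algorithm groups jobs whose sizes agree up to a factor of two. It deals each class to the bags in priority order, and it *restarts from the first bag for every class*. The resulting bags can be very unequal, but they are unequal in a consistent way.

To see this, fix a time $t$. Up to a factor of two in size, the jobs that the optimum finishes by time $t$ may be taken to be the highest-priority jobs of each class. The amount of such a set that lies in bag $b$ is non-increasing in $b$. We show that the first $k$ bags hold $O(t)$ times the total speed of the $2k$ fastest machines.

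Different times give very different sequences of bag loads, and one assignment of bags to machines must serve all of them. We construct it from the speeds alone. For each $b$, every machine receives a fractional quota on how many of the first $b$ bags it may take. Respecting the quotas keeps the load small for all the sequences at once. The main step is to show that the quotas still leave room for $b$ bags after they are rounded down. We prove this by averaging over a cutoff that separates the machines we count from those we discard.

Spreading each size class separately is a standard device [1], and the position of a job in its class is used in [13] to restrict the machines available to it. The scheduling stage is an ordinal problem in the sense of [8], since it sees the order of the bag loads but not their values. Our reduction to counts over prefixes parallels the layer decomposition of [3].

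## 2 Preliminaries

There are $n$ jobs with processing times $p_j>0$ and $m$ machines. In the partitioning stage, the algorithm knows $m$, the jobs, and the objective, and it partitions the jobs into possibly empty bags $B_1,\dots,B_m$. In the scheduling stage, it learns the speeds $s_1\ge\dots\ge s_m\ge0$, where $s_1>0$. Job $j$ takes time $p_j/s_i$ on machine $i$.

The algorithm assigns each bag to a machine, and each machine runs its jobs without preemption, in any order. As in [3], jobs from different bags may be interleaved. We write $C=(C_1,\dots,C_n)$ for the completion times.

The objective is a function $F(C)$ that is non-decreasing in every coordinate. Let $opt$ be its minimum over all schedules of the individual jobs. Our upper bounds allow these schedules to preempt and migrate jobs, while our lower bounds use only non-preemptive schedules.

An algorithm is *$\rho$-robust* if $F(C)\le\rho\cdot opt$ for all inputs and speeds. For a randomized algorithm, the speeds are fixed in advance and we take the expectation of $F(C)$. An algorithm is *$\rho$-speed optimal* if $F(C/\rho)\le opt$. When $F$ is positively homogeneous, this is the same as being $\rho$-robust.

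We index the jobs by priority, with job $1$ first. We call $F$ a *priority objective* if, whenever $j<j'$ and $C_j>C_{j'}$, exchanging the values $C_j$ and $C_{j'}$ does not increase $F$. For weights $w_1\ge\dots\ge w_n\ge0$, examples are:

- $\sum_j w_jf(C_j)$ for any non-decreasing $f$;
- the weighted $\ell_q$ norms $(\sum_j w_jC_j^q)^{1/q}$ for $q\ge 1$;
- $\max_j w_jC_j$ and the makespan.

Maximum lateness and total tardiness are priority objectives when the jobs are indexed by due date.

Let $S_k=s_1+\dots+s_k$, with $S_0=0$ and $S_k=S_m$ for $k>m$. We use the following classical bound [7], which holds because $k$ jobs occupy at most $k$ machines at any moment.

**Fact 1.** *In any schedule, any $k$ jobs that are complete by time $t$ have total processing time at most $tS_k$.*

In particular, the work completed by time $t$ is at most $tms_1$. Running all jobs on the fastest machine, in the order in which the optimum completes them, is therefore $m$-speed optimal.

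## 3 Balanced Bags are not Robust

The $25/16$-robust partition for unweighted jobs [3] is an optimal schedule for $m$ identical machines. With weights, no partition with this property has constant robustness. Both results of this section are proved in Appendix A.

**Proposition 1.** *For every $m\ge4$, there is an instance of total weighted completion time on which every partition that is optimal for $m$ identical machines has robustness at least $\sqrt m/24$.*

The instance has $m$ urgent jobs of geometrically increasing sizes and $m$ long jobs of low weight. On identical machines, the optimum pairs each urgent job with one long job. These pairs have sizes within a factor $3/2$ of each other. They are also the bags obtained by dealing the jobs cyclically in order of size, weight, or ratio $w_j/p_j$. If one machine is fast, however, all urgent jobs belong on it and most long jobs do not.

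The second result shows that the one-bag algorithm cannot be improved if the relative importance of the jobs may change arbitrarily over time.

**Theorem 1.** *For every $m\ge2$ and $K\ge1$, there are $m^2$ unit-size jobs and an objective $F(C)=\sum_j f_j(C_j)$, with each $f_j$ non-negative and non-decreasing, such that the following holds. For every partition into $m$ bags, there are speeds for which every schedule of the bags has $F(C/\lambda)>K\cdot opt$ for all $0<\lambda<m$.*

## 4 The Algorithm

In this section, we give an algorithm that is $20$-speed optimal for every priority objective. Its partitioning stage uses only the processing times and the priority order. Its assignment of bags to machines uses only the speeds.

The *rounded size* of job $j$ is $\bar p_j=2^{\lceil\log_2p_j\rceil}$, so $p_j\le\bar p_j<2p_j$. For a set $J$ of jobs, let $\bar p(J)=\sum_{j\in J}\bar p_j$. A *class* consists of all jobs with a given rounded size.

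> **Algorithm 1: Class-Round-Robin (CRR)**
>
> **Input:** processing times $p_1,\dots,p_n$ in priority order, number of bags $m$
> 1. $B_1,\dots,B_m\leftarrow\emptyset$
> 2. **for** each class, with jobs $j_1<j_2<\cdots$, **do**
> 3. $\quad$ add each job $j_r$ to bag number $1+((r-1)\bmod m)$
> 4. **return** $B_1,\dots,B_m$

**The Quota-Assign subroutine.** Let $S(x)$, for real $x\ge0$, be the piecewise linear interpolation of $S_0,S_1,\dots$. This function is concave, and it is strictly increasing until it reaches $S_m$. Define
$$h(v)=\begin{cases}\tfrac12S^{-1}(v)&\text{if }0\le v<S_m,\\ m&\text{if }v\ge S_m.\end{cases}$$
Then $h$ is non-decreasing, takes values in $[0,m]$, and satisfies
$$S(2h(v))\le v\quad\text{for all }v\ge0.\tag{1}$$
The *quota* of machine $i$ for the first $b$ bags is
$$Y_i(b)=\int_{S_{i-1}}^{S_i}\frac{2\min\{b,\,h(eu)\}}{u}\,du.$$
It is non-decreasing in $b$. It is finite because $h(v)=v/(2s_1)$ for $v<s_1$.

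To interpret the quota, lay the machines side by side along $[0,S_m]$, fastest first. The capacity at position $u$ is shared equally among the first $h(eu)$ bags. Fast machines are thus reserved for early bags.

> **Algorithm 2: Quota-Assign**
>
> **Input:** speeds $s_1\ge\dots\ge s_m$
> 1. compute $\tilde Y_i(b)\in[Y_i(b),\,Y_i(b)+10^{-3}]$ for all $i,b\in[m]$
> 2. $N_1,\dots,N_m\leftarrow0$
> 3. **for** $b=1$ to $m$ **do**
> 4. $\quad$ choose a machine $i$ with $N_i+1\le\tilde Y_i(b)$
> 5. $\quad$ $\varphi(b)\leftarrow i$; $N_i\leftarrow N_i+1$
> 6. **return** $\varphi$

Bag $B_b$ is placed on machine $\varphi(b)$. For total weighted completion time, each machine then runs its jobs in non-increasing order of $w_j/p_j$. This is Smith's rule, which is optimal on a single machine [11].

### 4.1 Analysis of the algorithm

We first describe how the work completed by an arbitrary schedule is spread over the bags (Lemmas 1 and 2). We then show that Quota-Assign always finds a machine (Lemma 3) and never overloads one (Lemma 4). Together, these lemmas give Theorem 2. The running time is treated last (Lemma 5).

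#### Analysis of the partitioning stage

A set $J$ of jobs is *initial* if, whenever it contains a job, it contains all earlier jobs of the same class. It is *$T$-bounded* if, for every $k$, any $k$ of its jobs have total rounded size at most $TS_k$.

**Lemma 1.** *Let $C^*$ be the completion times of any schedule. There is a vector $D$ such that $F(D)\le F(C^*)$ for every priority objective $F$, and such that $J_t=\{j:D_j\le t\}$ is initial and $2t$-bounded for every $t\ge0$.*

*Proof.* Obtain $D$ by rearranging the values of $C^*$ within each class so that they are non-decreasing in the job index. This can be done by repeatedly exchanging inverted pairs, so $F(D)\le F(C^*)$. By construction, $J_t$ is initial.

In each class, $J_t$ has as many jobs as $\{j:C^*_j\le t\}$. The two sets therefore have the same multiset of rounded sizes. The latter set is $2t$-bounded by Fact 1 and $\bar p_j<2p_j$. ∎

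The next lemma is the reason for restarting every class at the first bag.

**Lemma 2.** *Let $J$ be initial and $T$-bounded, and let $a_b=\bar p(J\cap B_b)$ for the bags returned by CRR. Then $a_1\ge\dots\ge a_m$, and*
$$a_1+\dots+a_k\le\tfrac{11}{6}\,TS_{2k}\quad\text{for all }k\in[m].$$

*Proof.* Suppose $J$ contains $n_c$ jobs of class $c$. Since $J$ is initial, exactly $\lceil(n_c-b+1)/m\rceil$ of them are in $B_b$. This number is non-increasing in $b$, which proves the first claim.

We have $\bar p(J)\le TS_m$. This proves the second claim if $2k\ge m$, so assume $2k<m$. Write $n_c=dm+d'$ with $0\le d'<m$. The number of jobs of $J$ from class $c$ in the first $k$ bags is
$$dk+\min\{d',k\}\le\frac km\,n_c+\min\{n_c,k\}.$$
Let $J'\subseteq J$ consist of the first $\min\{n_c,k\}$ jobs of each class $c$. Multiplying by the rounded sizes and summing over the classes gives
$$a_1+\dots+a_k\le\frac km\,\bar p(J)+\bar p(J').\tag{2}$$
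The speeds are non-increasing, so $S_m/m\le S_{2k}/(2k)$. The first term of (2) is therefore at most $\frac12TS_{2k}$.

For the second term, let $z_1\ge z_2\ge\cdots$ be the rounded sizes in $J'$, followed by zeros. Each positive value is a power of two and occurs at most $k$ times. Hence $z_{r+k}\le z_r/2$ and $z_{r+2k}\le z_r/4$ for all $r$. It follows that
$$\bar p(J')\le\Big(1+\frac14+\frac1{16}+\cdots\Big)\sum_{r=1}^{2k}z_r\le\frac43\,TS_{2k}.$$
Adding the two bounds completes the proof. ∎

#### Analysis of the scheduling stage

Rounding a quota down can lose almost one bag per machine. The following lemma shows that enough room remains.

**Lemma 3.** *For every $b\in[m]$, we have $\sum_{i=1}^m\lfloor Y_i(b)\rfloor\ge b$.*

*Proof.* Let $U=S_{2b}$ and $g(v)=\min\{b,h(v)\}$. By the definition of $h$, we have $g(v)=h(v)$ for $v<U$ and $g(v)=b$ for $v\ge U$. For $z\in(0,1)$, define
$$H(z)=2h(Ue^{-z})=S^{-1}(Ue^{-z}),\qquad M(z)=\int_0^{Ue^{-z}}\frac{2g(eu)}{u}\,du.$$
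Thus $H(z)$ is the fractional number of machines to the left of the cutoff $Ue^{-z}$, and $M(z)$ is the total quota to its left.

We substitute $v=eu$, discard the range $v<U/e$, and split the rest at $v=U$:
$$M(z)\ge\int_{U/e}^{U}\frac{2h(v)}{v}\,dv+\int_U^{Ue^{1-z}}\frac{2b}{v}\,dv=\int_0^1H(y)\,dy+2b(1-z).$$
Integrating over $z$ gives $\int_0^1\big(M(z)-H(z)\big)\,dz\ge b$. Hence some $z\in(0,1)$ satisfies $M(z)-H(z)\ge b$.

Fix this $z$ and let $\ell=\lceil H(z)\rceil$. Then $1\le\ell\le m$ and $S_\ell\ge Ue^{-z}$, so $\sum_{i\le\ell}Y_i(b)\ge M(z)$. Therefore
$$\sum_{i=1}^{\ell}\lfloor Y_i(b)\rfloor>M(z)-\ell>M(z)-H(z)-1\ge b-1.$$
The left-hand side is an integer, so it is at least $b$. The remaining quotas are non-negative. ∎

When Quota-Assign reaches bag $b$, we have $\sum_iN_i=b-1<\sum_i\lfloor\tilde Y_i(b)\rfloor$. The machine required in Line 4 therefore exists.

Let $N_i(b)$ be the number of the first $b$ bags that are assigned to machine $i$. If $\varphi(b)=i$, then $1\le N_i(b)\le Y_i(b)+10^{-3}$, and so $0.999\,N_i(b)\le Y_i(b)$. Between two such steps, $N_i(b)$ is constant and $Y_i(b)$ does not decrease. With $\gamma=1000/999$, we conclude that
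$$N_i(b)\le\gamma\,Y_i(b)\quad\text{for all }i,b\in[m].\tag{3}$$
In particular, a machine of speed zero receives no bag.

**Lemma 4.** *Let $a_1\ge\dots\ge a_m\ge0$ satisfy $a_1+\dots+a_k\le LS_{2k}$ for all $k\in[m]$. Then, for every machine $i$,*
$$\sum_{b:\,\varphi(b)=i}a_b\le2e\gamma\,L\,s_i.$$

*Proof.* Set $a_{m+1}=0$. For $x\in[0,m]$, let
$$A(x)=\sum_{b=1}^m(a_b-a_{b+1})\min\{b,x\}.$$
At an integer $k$, we have $A(k)=a_1+\dots+a_k\le L\,S(2k)$. Between consecutive integers, $A$ is linear and $x\mapsto S(2x)$ is concave. Hence $A(x)\le L\,S(2x)$ on all of $[0,m]$. By (1), this gives $A(h(eu))\le Leu$ for all $u\ge0$.

We now sum by parts and apply (3), using that the differences $a_b-a_{b+1}$ are non-negative:
$$\begin{aligned}
\sum_{b:\,\varphi(b)=i}a_b&=\sum_{b=1}^m(a_b-a_{b+1})\,N_i(b)\\
&\le\gamma\sum_{b=1}^m(a_b-a_{b+1})\,Y_i(b)\\
&=\gamma\int_{S_{i-1}}^{S_i}\frac{2A(h(eu))}{u}\,du\ \le\ 2e\gamma\,L\,s_i.\qquad∎
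\end{aligned}$$

#### Analysis of the algorithm's robustness

We can now prove the main result.

**Theorem 2.** *Form the bags with CRR and assign them with Quota-Assign. For any speeds and any schedule of the individual jobs with completion times $C^*$, the jobs can be ordered on their assigned machines so that $F(C/20)\le F(C^*)$ for every priority objective $F$. In particular, the algorithm that indexes the jobs by non-increasing weight and applies Smith's rule on each machine is $20$-robust for total weighted completion time.*

*Proof.* Let $D$ be the vector from Lemma 1. Each machine runs its jobs in non-decreasing order of $D_j$, without idle time.

Fix a job $j$. Let $i$ be its machine and let $t=D_j$. Job $j$ and all jobs that precede it on machine $i$ belong to $J_t$, which is initial and $2t$-bounded. By Lemma 2, the numbers $a_b=\bar p(J_t\cap B_b)$ satisfy the assumptions of Lemma 4 with $L=\frac{11}{3}t$. Rounded sizes are at least the true sizes, so
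$$C_j\le\frac1{s_i}\sum_{b:\,\varphi(b)=i}a_b\le\frac{22e\gamma}{3}\,t<19.96\,D_j.$$
Hence $F(C/20)\le F(D)\le F(C^*)$.

For total weighted completion time, take $C^*$ to be optimal. Replacing the order above by Smith's rule does not increase the cost of any machine. ∎

#### Analysis of the algorithm with release dates

Suppose now that job $j$ cannot start before time $r_j$. The bags and their assignment can ignore this constraint. Only the order on each machine changes, following the conversion technique of [10].

**Theorem 3.** *Let $F$ be a priority objective that is subadditive and positively homogeneous, such as total weighted completion time or a weighted $\ell_q$ norm. With release dates, the bags of CRR are $30$-robust for $F$.*

*Proof.* Let $C^*$ be optimal with release dates. Since $r\le C^*$, we have $F(r)\le opt$. By Theorem 2, there is a schedule of the bags that ignores the release dates and has completion times $C^0$ with $F(C^0)\le20\cdot opt$. For total weighted completion time, Smith's rule provides such a schedule.

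Keep its assignment. On each machine, run the jobs as early as possible in non-decreasing order of $E_j=\max\{r_j,C^0_j/4\}$.

Consider job $j$ together with the jobs that precede it on its machine. They are all released by time $E_j$. They were all complete by time $4E_j$ in the old schedule, so their total running time is at most $4E_j$. Thus
$$C_j\le5E_j\le5r_j+\tfrac54C^0_j.$$
We conclude that $F(C)\le5F(r)+\frac54F(C^0)\le30\cdot opt$. ∎

#### Analysis of the algorithm's running time

**Lemma 5.** *For rational inputs, CRR and Quota-Assign run in polynomial time.*

*Proof.* Only Line 1 of Quota-Assign needs an argument. We have
$$Y_i(b)=\int_{eS_{i-1}}^{eS_i}\frac{2\min\{b,h(v)\}}{v}\,dv.$$
The numerator is piecewise linear, with $O(m)$ pieces whose breakpoints and coefficients are rationals of polynomial size. The integral is therefore a sum of $O(m)$ linear and logarithmic terms. It can be evaluated to additive error $10^{-3}/2$ in polynomial time, and adding $10^{-3}/2$ gives $\tilde Y_i(b)$. ∎

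## 5 Special Cases

In this section, we consider makespan with infinitesimal or equal-size jobs, and we allow $\beta$ bags. With infinitesimal jobs, the partitioning stage splits one unit of work into $\beta$ arbitrary amounts, and $opt=1/S_m$. For $\beta\ge m$, the optimal deterministic robustness in this case is
$$\frac1{1-(1-1/m)^\beta}.\tag{4}$$
This was shown in [4] for $\beta=m$ and in [9] in general. We prove a nearly identical lower bound for randomized algorithms.

As in [4], it suffices to consider speeds that are all equal except for one. Let $m\ge2$. For $\tau\in(0,1)$, give speed $\tau/(m-1)$ to $m-1$ machines and speed $1-\tau$ to the remaining machine. For fixed bags of total size $1$, let $R(\tau)$ be the smallest makespan of the bags on these machines. Then $1\le R(\tau)\le1/(1-\tau)$, and $R$ is continuous in $\tau$ and in the bag sizes.

The next lemma writes the number of bags as an integral, a device also used in the deterministic lower bound of [3]. Our change of coordinates makes the resulting constraint linear in $\ln R$, which allows us to average it over random bags.

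**Lemma 6.** *For any $\beta$ bags of total size $1$,*
$$\int_0^1\frac1{\tau^2}\ln\frac1{(1-\tau)R(\tau)}\,d\tau\le\frac\beta{m-1}.$$

*Proof.* Let $a_b$ range over the sizes of the non-empty bags, and let $x_b=(m-1)a_b$. Define the non-increasing function $V(x)=\sum_{b:\,x_b>x}a_b$. In a schedule of makespan $R(\tau)$, every bag with $x_b>\tau R(\tau)$ must be on the machine of speed $1-\tau$. Hence
$$V(\tau R(\tau))\le(1-\tau)R(\tau).\tag{5}$$

Let $\mu$ be the measure $x^{-2}\,dx\,dv$ on the quadrant $x,v>0$, and let $\Omega=\{(x,v):V(x)\le v\le1\}$. Then
$$\mu(\Omega)=\int_0^\infty\frac{1-V(x)}{x^2}\,dx=\sum_ba_b\int_{x_b}^\infty\frac{dx}{x^2}=\sum_b\frac{a_b}{x_b}\le\frac\beta{m-1}.$$

Parametrize the quadrant by $(x,v)=(\tau y,(1-\tau)y)$, with $\tau\in(0,1)$ and $y>0$. The Jacobian is $y$, so $\mu$ becomes $\frac{d\tau\,dy}{\tau^2y}$.

If $R(\tau)\le y\le1/(1-\tau)$, then (5) gives $V(x)\le V(\tau R(\tau))\le v\le1$. All such points therefore lie in $\Omega$. Their measure is the integral in the statement. ∎

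**Theorem 4.** *For $m\ge2$, every randomized algorithm for makespan that uses at most $\beta$ bags has robustness at least*
$$\frac1{1-e^{-\beta/(m-1)}}.$$
*This holds for infinitesimal jobs and for equal-size jobs.*

*Proof.* We start with infinitesimal jobs. Suppose the algorithm is $\rho$-robust for some $\rho>1$. The speeds above sum to $1$, so $opt=1$ and $\mathbb E[R(\tau)]\le\rho$ for every $\tau$. By Jensen's inequality, $\mathbb E[\ln R(\tau)]\le\ln\rho$.

The integrand in Lemma 6 is non-negative. We may thus restrict it to $\tau\ge1-1/\rho$ and take the expectation inside the integral. This gives
$$\frac\beta{m-1}\ge\int_{1-1/\rho}^1\frac1{\tau^2}\ln\frac1{(1-\tau)\rho}\,d\tau.$$
The right-hand side is the $\mu$-measure of the region $\rho\le y\le1/(1-\tau)$. In the coordinates $(x,v)$, this region is given by $x+v\ge\rho$ and $0<v\le1$. Its measure is
$$\int_0^1\frac{dv}{\rho-v}=\ln\frac\rho{\rho-1}.$$
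Hence $1-1/\rho\ge e^{-\beta/(m-1)}$, which is the claimed bound.

For equal-size jobs, take $n$ jobs of size $1/n$. We have $\sum_i\lfloor(n+m)s_i\rfloor\ge n$, so $opt\le1+m/n$ for every $\tau$. The argument above applies with $\rho(1+m/n)$ in place of $\rho$, and we let $n\to\infty$. ∎

**Corollary 1.** *For makespan with infinitesimal jobs and $m$ bags, the optimal randomized robustness tends to $e/(e-1)$ as $m\to\infty$. For every $m\ge2$, it is at least the optimal deterministic robustness with $m+1$ bags.*

*Proof.* For $\beta=m$, both (4) and the bound of Theorem 4 tend to $e/(e-1)$.

For the second claim, the inequality $\ln\frac m{m-1}\ge\frac2{2m-1}$ gives
$$(m+1)\ln\frac m{m-1}\ge\frac{2m+2}{2m-1}\ge\frac m{m-1}\quad\text{for }m\ge2.$$
Thus $(1-1/m)^{m+1}\le e^{-m/(m-1)}$. So (4) with $\beta=m+1$ is at most the bound of Theorem 4 with $\beta=m$. ∎

## A Missing Analysis from Section 3

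*Proof of Proposition 1.* For $\ell\in[m]$, there is an *urgent* job of size $2^\ell$ and weight $2^{-\ell}$. There are also $m$ *long* jobs of size $P=2^{m+1}$ and weight $1/(P\sqrt m)$.

We first find the optimum on $m$ machines of speed $1$. Under Smith's rule, the cost of an assignment is $\sum_jw_jp_j$ plus a charge of $\min\{w_jp_k,w_kp_j\}$ for each pair of jobs on the same machine. The charges are as follows.

- Two long jobs are charged $1/\sqrt m$.
- Urgent job $\ell$ and a long job are charged $2^\ell/(P\sqrt m)$.
- Two urgent jobs are charged a positive amount.

Placing one job of each kind on every machine has total charge $\sum_\ell2^\ell/(P\sqrt m)<1/\sqrt m$. An optimal assignment therefore has exactly one long job per machine. This fixes the total charge between urgent and long jobs, so it also has exactly one urgent job per machine. Since there are only $m$ bags, each bag of an optimal partition consists of one urgent job and one long job.

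Now let the speeds be $(\sqrt m,1,\dots,1)$. Run all urgent jobs on the fast machine in increasing order of size, and then one long job on each machine. Each urgent job costs less than $2/\sqrt m$. Since $m\ge4$, each long job is complete by time $P$ and costs at most $1/\sqrt m$. Hence $opt\le3\sqrt m$.

If at least $m/2$ bags are placed on slow machines, their urgent jobs cost at least $m/2$. Otherwise, the fast machine has $x>m/2$ long jobs, which cost at least
$$\frac1{P\sqrt m}\cdot\frac P{\sqrt m}\cdot\frac{x^2}2\ge\frac m8.$$
In both cases, the ratio is at least $\sqrt m/24$. ∎

*Proof of Theorem 1.* Let $\Lambda=2mK$, and let $X_1,X_2,\dots$ list all sets of exactly $m$ jobs. Define
$$f_j(x)=\sum_{k:\,j\in X_k}\Lambda^k\cdot\mathbf 1[x>m^k].$$
In any partition, some bag has at least $m$ jobs and thus contains some $X_k$. Give every machine speed $m^{-k}$, so that each job takes time $m^k$.

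Consider a schedule with $m$ jobs per machine in which the jobs of $X_k$ run first, on distinct machines. It completes $X_k$ at time $m^k$ and all jobs by time $m^{k+1}$. It pays no penalty with index $k$ or larger, so
$$opt\le m\sum_{k'<k}\Lambda^{k'}<2m\Lambda^{k-1}=\Lambda^k/K.$$
In any schedule of the bags, the jobs of $X_k$ share a machine, so one of them has $C_j\ge m^{k+1}$. For $\lambda<m$, this job has $C_j/\lambda>m^k$. Hence $F(C/\lambda)\ge\Lambda^k>K\cdot opt$. ∎
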